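\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dK}{\mathsf{K}}
\newcommand{\dR}{\mathsf{R}}
\newcommand{\dB}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\all}[1]{\Pi(#1).\ }
\newcommand{\some}[1]{\Sigma(#1).\ }
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inM}{\in^{\M}}
\newcommand{\upc}[1]{\lceil #1\rceil}
\newcommand{\downc}[1]{\lfloor #1\rfloor}
\newcommand{\name}{\mathsf{name}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\T}{\mathcal{T}}

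\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{metatheorem}{Metatheorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A complete axiomatization of exact real number computation in constructive type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Programs for exact real computation can be extracted from proofs in a dependent type theory where real numbers, partiality and nondeterminism are given by axioms.
Kone\v{c}n\'y, Park and Thies proposed such a theory and proved it sound for realizability: every provable specification has a program.
We study the converse.
We add five axioms and prove that the resulting theory is sound and complete: a specification has a program if and only if it is derivable from a true statement of classical higher-order logic.
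Specifications may involve dependent types of any order, nondeterminism, classical propositions and leading type variables.

For first-order specifications the original axioms are already complete relative to true propositions.
In general they are incomplete, and they remain so with the choice and continuity principles that were later added to them.
\end{abstract}

\tableofcontents

\section{Introduction}

In exact real computation a programmer works with an abstract type of real numbers, and the implementation takes care of approximations.
Computable analysis \cite{Wei00} says which problems can be solved in this way.
A logic for extracting such programs can therefore be measured against it in two directions.
Everything the logic proves should be computable, and everything computable should be within its reach.

Kone\v{c}n\'y, Park and Thies \cite{KPT22} axiomatize the reals, the Kleeneans and a nondeterminism monad in a dependent type theory with a universe of classical propositions.
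Their main theorem is the first direction: the axioms are sound in assemblies over Kleene's second algebra.
To treat hyperspaces, they later added further axioms, among them countable disjunction, choice over Baire space and a continuity principle \cite{KPT26}.
These are again justified by soundness, which does not tell us whether the next application will need yet another axiom.

The second direction has been studied for programming languages.
Brattka and Hertling \cite{BH98} and Tucker and Zucker \cite{TZ04} characterize computable functions by abstract programs with nondeterministic tests.
Park et al.\ \cite{PBC24} do so for real functions and second-order functionals, and describe the passage to higher types as difficult.
Hyun, Thies and Ziegler \cite{HTZ26} refine the result for real functions to polynomial time.
At all finite types over the natural numbers, Normann \cite{Nor00} shows that the computable total functionals are definable with the general recursion of PCF.

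In logic, the closest result is Troelstra's characterization of function realizability \cite{Tro73,Tro98}: under a generalized continuity schema, every formula of elementary analysis is equivalent to its own realizability.
Van Oosten \cite{vO94} axiomatizes higher-order number realizability, and Stekelenburg \cite{Ste13} axiomatizes realizability categories, both with the help of uniformity principles.
We take the idea of defining realizability inside the theory, and the shape of our continuity axiom, from this line of work.
Those results concern predicate logic and its categorical models.
Here the reals, the Kleeneans and the nondeterministic values are abstract data, types depend on them, and we have to construct terms.
To our knowledge, no completeness theorem was known for the theories of \cite{KPT22,KPT26}.

\subsection{Overview and main contributions}

We strengthen the soundness theorem of \cite{KPT22} to an equivalence.
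For an extension $\T^+$ of their theory $\T$ and every specification $F$, we prove
\[
F\text{ is realizable}\iff \T^+\text{ derives }\varphi\to F\text{ for some classical truth }\varphi .
\]
A classical truth is a true statement of ordinary higher-order logic over the natural numbers.
It mentions none of the axiomatic types.
As in Cook's theorem for Hoare logic \cite{Coo78}, such hypotheses cannot be avoided, since no effective theory proves all of arithmetic.

Section~\ref{s:background} fixes the theory, the model and the class of specifications.
In Section~\ref{s:names} we introduce the new axioms and show within the theory that one can pass between the elements of a type and their names.
Section~\ref{s:soundness} proves the axioms sound.
Section~\ref{s:classical} translates statements about names into classical higher-order logic.

The main result, Metatheorem~\ref{mt:complete}, is proved in Section~\ref{s:completeness}.
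There we also show that every complete extension of $\T$ derives our axioms, and that first-order specifications need no new axiom.
One would like the existing axioms to suffice for all specifications.
Section~\ref{s:incompleteness} refutes this for both \cite{KPT22} and \cite{KPT26}.
Section~\ref{s:examples} gives applications, including definability of the computable functionals of all finite types over the reals.

\section{Background}\label{s:background}

\subsection{Computable analysis}

An assembly is a set together with a relation $\alpha\Vdash x$ between sequences $\alpha\in\IN^\IN$ and its elements, such that every element has a realizer \cite{vO08}.
We also call realizers \emph{names}.
An element is a \emph{computable point} if it has a computable name.

We write $\alpha_0,\alpha_1$ for the even and odd parts of $\alpha$, $\alpha^+$ for its tail, and $\bar\alpha k$ for the code of its first $k$ entries.
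Kleene's application $\gamma\cdot\alpha=\beta$ holds if for every $n$ there is $k$ with
\[
\gamma\langle n,\bar\alpha k\rangle=\beta(n)+1\quad\text{and}\quad\gamma\langle n,\bar\alpha j\rangle=0\text{ for all }j<k .
\]
By the smn theorem \cite{Wei00}, for every computable partial map $G$ of two sequences there is a total computable $\Lambda$ such that $\Lambda(\rho)\cdot\alpha=G(\rho,\alpha)$ whenever the right side is defined.
We write $\comp(e,\alpha)$ for the arithmetical statement that the $e$-th Turing machine computes $\alpha$.

\subsection{Type theory and realizability}\label{ss:theory}

Let $\T$ be the extensional type theory of \cite{KPT22} with Axioms TT1--TT5, K1--K11, M1--M19 and R1--R27.
We correct three misprints.
The element $x$ in M16 and the elements $x,y$ in M12 range over $\M X$, and a fast Cauchy sequence satisfies $|f\,n-f\,m|\le 2^{-n}+2^{-m}$, as in \cite{KPT26}.
The relator of \cite[Section~6]{KPT22} is not part of $\T$.

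The universe $\Prop$ is classical and extensional, and its proofs are irrelevant.
We treat its inclusion in $\Type$ as an explicit coercion.
The types $\mathsf0,\mathsf1,\mathsf2,\mathsf Z$ stand for $\False$, $\True$, $\mathsf1+\mathsf1$ and $\dN+\dN$, and we put $\dB:\equiv\dN\to\dN$.
The symbols $\forall,\exists,\land,\lor$ form classical propositions, whereas $\Sigma$ and $+$ carry data.
For $k:\dK$, the propositions $\upc k$ and $\downc k$ say that $k$ is true and that $k$ is false.
The proposition $x\inM m$ says that $x$ is a possible outcome of $m:\M X$.
We use the following facts about $\T$ from \cite{KPT22}.

\begin{enumerate}
\item Elements of $\M X$ with the same outcomes are equal, and every $m:\M X$ yields $\M\some{x:X}x\inM m$ (M12, M16).
\item When constructing a term of a type $\M Y$ or of a subsingleton, we may use a term of $\M X$ to assume an element of $X$ (M3, M4, M18).
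\item Countable choice holds: $\all{n:\dN}\M(X\,n)$ yields $\M\,\all{n:\dN}X\,n$ (Lemma~1 there).
\item Markov's principle turns $\exists n.\,P\,n$ into $\some{n:\dN}P\,n$ for decidable $P$ (TT5).
\item If one of two semi-decidable propositions holds, $\mathsf{select}$ nondeterministically chooses one that holds (M17). Semi-decidable propositions are closed under $\land$ and $\lor$ (K9, K10).
\item The type $\dR$ is classically an Archimedean ordered field with semi-decidable order. From a fast Cauchy sequence $f$ we can construct $x$ with $|x-f\,n|\le2^{-n}$ for all $n$ (R1--R27).
\end{enumerate}

Our metatheory is ZFC with an inaccessible cardinal for each universe.
The soundness theorem of \cite{KPT22} interprets types as assemblies and terms as computable maps.
The types $\dK$ and $\dR$ denote the three Kleeneans and the reals, $\Prop$ denotes the two truth values, and $\M X$ denotes the nonempty subsets of $X$.
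A $\Pi$-type denotes the dependent functions that have a name.
The universe $\Type$ denotes the small assemblies, each named by every sequence.
A closed type is \emph{realizable} if its interpretation has a computable point.

Figure~\ref{f:names} fixes the names.
In it, $z_0,z_1,\dots$ is a standard enumeration of the integers, $\mathsf{up}\,\alpha$ says that $\alpha$ has a first nonzero entry and that it is at least $2$, and $\mathsf{down}\,\alpha$ says that it has a first nonzero entry and that it is $1$.
Other standard choices give computably isomorphic assemblies.
In particular, a sequence and its names as an element of $\dB$ can be computed from each other.

\begin{figure}[ht]
\centering
\begin{tabular}{ll}
\toprule
Element & The sequence $\alpha$ names it if\\
\midrule
$n:\dN$ & $\alpha(0)=n$\\
$k:\dK$ & $(\upc k\leftrightarrow\mathsf{up}\,\alpha)\land(\downc k\leftrightarrow\mathsf{down}\,\alpha)$\\
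$x:\dR$ & $\forall n.\ |x-z_{\alpha(n)}2^{-n}|\le2^{-n}$\\
a proposition or a proof & $\True$\\
$\mathsf{inl}\,a:A+B$ & $\alpha(0)=0\land\alpha^+\Vdash a$\\
$\mathsf{inr}\,b:A+B$ & $\alpha(0)\neq0\land\alpha^+\Vdash b$\\
$(a,b):\some{x:A}B\,x$ & $\alpha_0\Vdash a\land\alpha_1\Vdash b$\\
$f:\all{x:A}B\,x$ & $\forall\xi\,x.\ \xi\Vdash x\to\exists\beta.\ \alpha\cdot\xi=\beta\land\beta\Vdash f\,x$\\
$m:\M A$ & $\exists a.\ a\inM m\land\alpha\Vdash a$\\
\bottomrule
\end{tabular}
\caption{The realization relations.}\label{f:names}
\end{figure}

\begin{definition}
A \emph{type variable} is a variable $X:D\to\Type$, where the case $D=\mathsf1$ is written $X:\Type$.
The \emph{elementary} types and terms are those of the following fragment, in which $\Type$ occurs only in declarations of type variables.

The types are generated from $\dN,\dK,\dR,\Prop$, elementary propositions and instances $X\,t$ of type variables by $+,\Sigma,\Pi,\M$.
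The terms are generated by the introduction and elimination rules (including recursion on $\dN$), the connectives, quantifiers and equality, the Kleenean and field constants and operations, the relations $<$ and $\inM$, and the three monad operations.
Proofs of propositions may use any axiom.

A \emph{specification} is a closed type
\[
\all{X_1:D_1\to\Type}\cdots\ \all{X_k:D_k\to\Type}A\qquad(k\ge0)
\]
where $A$ and the $D_i$ are elementary.
\end{definition}

There is no bound on the order of the types in a specification.
Equal types of the fragment have the same shape, so definitions by induction on elementary types respect conversion.

\section{Names and Continuous Choice}\label{s:names}

Each clause of Figure~\ref{f:names} is a classical proposition, so the figure can also be read inside the type theory.
The goal of this section is to show that the relations so defined can be used for computing.

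\subsection{Representations}

\begin{definition}
For $r:\dB\to X\to\Prop$, let $\Rep(X,r)$ be the type of pairs of terms
\begin{align*}
\name&:\all{x:X}\M\some{\alpha:\dB}r\,\alpha\,x,\\
\pick&:\all{\alpha:\dB}\all{S:X\to\Prop}(\exists x.\ r\,\alpha\,x\land S\,x)\to\some{x:X}S\,x .
\end{align*}
Given such a pair, we call $r$ a \emph{representation} of $X$.
\end{definition}

The predicate $S$ is needed because one sequence may name several elements, as happens in $\Prop$ and $\M A$.
The next three lemmas need no new axiom.

\begin{lemma}\label{l:markov}
Within $\T$, from $\exists\beta.\ \gamma\cdot\alpha=\beta$ we can construct this $\beta$, and from $\exists\alpha.\ \comp(e,\alpha)$ we can construct this $\alpha$.
\end{lemma}
\begin{proof}
For each $n$ there classically is $k$ with $\gamma\langle n,\bar\alpha k\rangle>0$.
Markov's principle gives such a $k$, and a bounded search gives the least one, which determines $\beta(n)$.
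For the second claim, search in the same way for the halting time of machine $e$ on input $n$.
\end{proof}

\begin{lemma}\label{l:real}
Within $\T$, the relation of Figure~\ref{f:names} is a representation of $\dR$.
\end{lemma}
\begin{proof}
Fix $x$ and $n$.
For every $j$, one of the semi-decidable propositions
\[
|x-z_j2^{-n}|<2^{-n},\qquad |x-z_j2^{-n}|>2^{-n-1}
\]
holds.
By $\mathsf{select}$ and countable choice we may assume a function that chooses a true one for each $j$.
By the Archimedean property there classically is $j$ with $|x-z_j2^{-n}|\le2^{-n-1}$, and for this $j$ the first proposition is chosen.
Markov's principle therefore finds a $j$ for which the first is chosen.
Countable choice over $n$ now gives $\name$.

If $\alpha$ classically names some $x$ with $S\,x$, then $(z_{\alpha(n)}2^{-n})_n$ is a fast Cauchy sequence.
Its limit $y$ satisfies $|x-y|\le2^{1-n}$ for all $n$.
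Hence $y=x$, and $\pick$ returns $y$.
\end{proof}

\begin{lemma}\label{l:track}
Suppose that $A$ and all $B\,x$ have representations, written $\Vdash$.
Let $G:\all{x:A}B\,x\to\Prop$ and $\gamma:\dB$ satisfy $\forall x.\,\exists!y.\ G\,x\,y$ and
\[
\forall\alpha\,x\,y.\ \alpha\Vdash x\to G\,x\,y\to\exists\beta.\ \gamma\cdot\alpha=\beta\land\beta\Vdash y .
\]
Within $\T$, we can construct $f:\all{x:A}B\,x$ with $\forall x.\ G\,x\,(f\,x)$.
\end{lemma}
\begin{proof}
Fix $x$.
The type $\some{y:B\,x}G\,x\,y$ is a subsingleton, so we may assume a name $\alpha$ of $x$.
Lemma~\ref{l:markov} gives $\beta=\gamma\cdot\alpha$, which classically names the $y$ with $G\,x\,y$.
Apply $\pick$ to $\beta$ and $G\,x$.
\end{proof}

\subsection{The additional axioms}

The first axiom says that Kleeneans correspond to their names.
Its first part and a variant of its second part appear in \cite{KPT26}.
\begin{equation}
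\begin{aligned}
&\forall k\,k'.\ (\upc k\leftrightarrow\upc{k'})\to(\downc k\leftrightarrow\downc{k'})\to k=k',\\
&\all{k:\dK}\M\some{\alpha:\dB}\alpha\Vdash k,\qquad
\all{\alpha:\dB}\some{k:\dK}\alpha\Vdash k .
\end{aligned}\tag{K12}
\end{equation}

As in \cite{KPT22}, let $\nabla X:\equiv\some{U:X\to\Prop}\exists!x.\ U\,x$ be the type of classical descriptions of elements of $X$.
We write $x\in u$ if $u$ describes $x$.
In the next three axioms, $X:\Type$ and the predicates $S,P,Q$ are universally quantified.

The second axiom is Hilbert's choice operator.
It returns only a description, and so carries no data.
\begin{equation}
(\exists x.\ S\,x)\to\some{u:\nabla X}\forall x.\ x\in u\to S\,x .\tag{TT6}
\end{equation}
The third says that a set is a nondeterministic value as soon as we have one of its elements.
\begin{equation}
\all{x:X}S\,x\to\some{m:\M X}\forall y.\ y\inM m\leftrightarrow S\,y .\tag{M20}
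\end{equation}
The fourth is continuous choice.
For $P:\dB\to\nabla X\to\Prop$ and $Q:\dB\to\nabla X\to\dB\to\Prop$,
\begin{multline}
\big(\all{\alpha:\dB}\all{u:\nabla X}P\,\alpha\,u\to\M\some{\beta:\dB}Q\,\alpha\,u\,\beta\big)\\
\to\M\some{\gamma:\dB}\forall\alpha\,u.\ P\,\alpha\,u\to\exists\beta.\ \gamma\cdot\alpha=\beta\land Q\,\alpha\,u\,\beta .\tag{M21}
\end{multline}
In words, a nondeterministic procedure has a code, and its output does not depend on classical descriptions.
This combines Troelstra's generalized continuity with a uniformity principle.
Like the continuity principle of \cite{KPT26}, it fails in the set-theoretic model.

The last axiom is needed only for type variables.
\begin{equation}
\all{X:\Type}\some{r:\dB\to X\to\Prop}\Rep(X,r).\tag{TT7}
\end{equation}
Let $\T^+$ be $\T$ with these five axioms.

\subsection{Names for elementary types}

For an elementary type $A$, define $\Vdash_A:\dB\to A\to\Prop$ by Figure~\ref{f:names}, using the relation from TT7 at types $X\,t$.
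A \emph{data type} is a type generated from $\mathsf1,\dN,\dR$ by $+$, $\times$ and $\dN\to(-)$.

\begin{theorem}\label{t:rep}
For every elementary type $A$, we can construct a term of $\Rep(A,\Vdash_A)$ within $\T^+$, in the context of $A$.
Axiom TT7 is used only for type variables.
If $A$ is a data type, the construction can be done within $\T$.
\end{theorem}
\begin{proof}
We use induction on $A$.
The cases $\dR$ and $X\,t$ are Lemma~\ref{l:real} and TT7.
For $\dN$, a number is named by a constant sequence and $\pick$ returns $\alpha(0)$.
For $\dK$, the second part of K12 is $\name$.
The third part gives a Kleenean named by $\alpha$, and by the first part it is the only one.

Propositions and proofs are named by any sequence.
If $A$ is a proposition, the hypothesis of $\pick$ implies $A$, and any proof of $A$ satisfies $S$ by proof irrelevance.
For $A=\Prop$, we let $\pick$ return $p:\equiv S\,\True$.
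If $p$ holds, then $p=\True$ and so $S\,p$.
Otherwise $p=\False$, and the proposition that satisfies $S$ must be $\False$, so again $S\,p$.

For a sum, $\name$ prefixes a tag, and $\pick$ tests $\alpha(0)=0$ and continues in the corresponding summand.
For $\some{x:A}B\,x$, $\name$ interleaves names of the components.
For $\pick$, first use $\alpha_0$ to pick $a$ with $\exists b.\ \alpha_1\Vdash b\land S(a,b)$, and then use $\alpha_1$ to pick $b$ with $S(a,b)$.

Consider $\M A$.
To name $m$, nondeterministically take an outcome and name it.
For $\pick$, Axiom TT6 gives $u:\nabla(\M A)$ describing an $m$ with $\alpha\Vdash m$ and $S\,m$.
Put
\[
U\,a:\equiv\exists m.\ m\in u\land a\inM m .
\]
Classically, $\alpha$ names an element of $U$, so $\pick$ for $A$ gives $a$ with $U\,a$.
By M20 we get $m':\M A$ whose outcomes are exactly $U$.
Thus $m'$ is the element described by $u$, and $S\,m'$ holds.

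Consider $\all{x:A}B\,x$.
To name $f$, apply M21 with $X:\equiv A$ and
\[
P\,\alpha\,u:\equiv\exists x.\ x\in u\land\alpha\Vdash x,\qquad
Q\,\alpha\,u\,\beta:\equiv\forall x.\ x\in u\to\beta\Vdash f\,x .
\]
Its premise holds: given $P\,\alpha\,u$, we pick the $x\in u$ using $\alpha$ and then name $f\,x$.
The resulting $\gamma$ names $f$, as we see by taking for $u$ the description of any $x$ named by $\alpha$.

For $\pick$, Axiom TT6 gives $u$ describing an $f$ with $\gamma\Vdash f$ and $S\,f$.
Apply Lemma~\ref{l:track} to $G\,x\,y:\equiv\exists f.\ f\in u\land f\,x=y$.
By function extensionality, the function obtained is the one described by $u$, so it satisfies $S$.

For data types, only the case $\dN\to A$ has used new axioms.
Given $f:\dN\to A$, countable choice provides names $\beta^i\Vdash f\,i$.
Let $\gamma\langle n,s\rangle$ be $0$ if $s$ is empty and $\beta^{s(0)}(n)+1$ otherwise.
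Then $\gamma\cdot\alpha=\beta^{\alpha(0)}$, so $\gamma$ names $f$.
By induction, a sequence names at most one element of a data type.
Hence for $\pick$ we can apply Lemma~\ref{l:track} to $G\,n\,y:\equiv\exists f.\ \gamma\Vdash f\land f\,n=y$, without TT6.
\end{proof}

\section{Soundness by Realizability}\label{s:soundness}

We extend the interpretation of $\T$ to the new axioms.
There is a computable sequence that names all elements of $\nabla X$ at once, and the same holds for types of proofs, predicates and type families.
We call such names \emph{trivial}.

The first part of K12 is true of the three Kleeneans.
The other two parts are realized by converting between a sequence and its name in $\dB$, because every sequence names a Kleenean.
We interpret TT6 by a choice function of the metatheory, and its values have trivial names.
For M20 we return the set $S$, which is named by the given name of $x$.

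For M21, let $\rho$ name the premise.
Given $\alpha$, apply $\rho$ to a name of $\alpha$ and to trivial names of $u$ and of the proof.
Whenever $P\,\alpha\,u$ holds, the result names a $\beta$ with $Q\,\alpha\,u\,\beta$.
This $\beta$ is computed from $\rho$ and $\alpha$ alone, so it is the same for all such $u$.
The smn theorem computes from $\rho$ a $\gamma$ with $\gamma\cdot\alpha=\beta$.
We interpret the conclusion as the set of all correct $\gamma$, and we have just computed a name of it.

For TT7, let $r$ be the realization relation of the assembly $X$.
The term $\name$ returns the set of all names of $x$, and is realized by converting the given name to a name in $\dB$.
The term $\pick$ chooses, in the metatheory, an $x$ with $\alpha\Vdash x$ and $S\,x$, and is realized by returning $\alpha$.
Neither program depends on $X$.
This proves the first sentence of the following result.

\begin{metatheorem}\label{mt:sound}
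The theory $\T^+$ is sound for the realizability interpretation.
For every elementary $A$, the term $\Vdash_A$ denotes the realization relation of $\sem A$.
\end{metatheorem}

The second sentence follows by induction on $A$.
Both relations are defined by Figure~\ref{f:names}, and classical quantifiers range over the underlying sets.
At type variables they agree by our interpretation of TT7.

\section{Relating Classical Logic}\label{s:classical}

The relation $\Vdash_A$ still mentions the axiomatic types.
We now remove them.
The \emph{classical types} over sorts $S_1,\dots,S_k:\Type$ are
\[
\tau::=\dN\mid\dB\mid\Prop\mid S_i\mid\tau\times\tau\mid\tau\to\Prop .
\]
A \emph{classical formula} is built from variables of these types by application, pairing, projections, primitive recursive operations on numbers and sequences, equality, connectives and quantifiers.

The underlying set of a classical type is the full set-theoretic one.
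So a classical formula has its ordinary meaning in the model, and its truth is invariant under bijections of the sorts.
A \emph{classical truth} is a closed proposition $\forall S_1\dots S_k.\ \psi$, with $\psi$ a classical formula that holds for all small sets $S_i$.
For $k=0$, these are the true sentences of higher-order arithmetic.

For each elementary $A$, Figure~\ref{f:codes} defines a classical type $\tau_A$ and a map $\code:A\to\tau_A$.
There $q_0,q_1,\dots$ enumerates the dyadic rationals.
A type variable $X:D\to\Type$ contributes the sort $S_X:\equiv\some{d:D}X\,d$ and the relations
\[
\rho_X(\alpha,(d,x)):\equiv\alpha\Vdash x,\qquad o_X((d,x),v):\equiv(\code\,d=v).
\]
Classical formulas treat $S_X,\rho_X,o_X$ as variables, for which we substitute these definitions.

\begin{figure}[ht]
\centering
\begin{tabular}{lll}
\toprule
Element & Classical type & Code\\
\midrule
$n:\dN$, \ $p:\Prop$ & $\dN$, \ $\Prop$ & $n$, \ $p$\\
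a proof & $\dN$ & $0$\\
$x:X\,t$ & $S_X$ & $(t,x)$\\
$k:\dK$ & $\Prop\times\Prop$ & $(\upc k,\downc k)$\\
$x:\dR$ & $\dN\to\Prop$ & $\{j\mid q_j<x\}$\\
$\mathsf{inl}\,a$, \ $\mathsf{inr}\,b$ & $(\tau_A\to\Prop)\times(\tau_B\to\Prop)$ & $(\{\code\,a\},\emptyset)$, \ $(\emptyset,\{\code\,b\})$\\
$(a,b)$ & $\tau_A\times\tau_B$ & $(\code\,a,\code\,b)$\\
$f:\all{x:A}B\,x$ & $\tau_A\times\tau_B\to\Prop$ & $\{(\code\,x,\code(f\,x))\mid x:A\}$\\
$m:\M A$ & $\tau_A\to\Prop$ & $\{\code\,a\mid a\inM m\}$\\
\bottomrule
\end{tabular}
\caption{Classical codes. Sets stand for predicates.}\label{f:codes}
\end{figure}

By induction, $\code$ is provably injective.
This uses K12 for $\dK$, density of the dyadics for $\dR$, M12 for $\M A$, and extensionality for proofs and functions.

\begin{lemma}\label{l:code}
For every elementary type $A$ and elementary term $t$ there are classical formulas $\Nm_A$ and $\Ev_t$, with the codes of the variables in the context as parameters, such that $\T^+$ proves in that context
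\[
\Nm_A(\alpha,w)\leftrightarrow\exists a.\ \code\,a=w\land\alpha\Vdash_Aa,
\qquad
\Ev_t(w)\leftrightarrow\code\,t=w .
\]
Axiom TT7 is used only for type variables.
\end{lemma}
\begin{proof}
We use simultaneous induction on types and terms.
Put $\Img_A(w):\equiv\exists\alpha.\ \Nm_A(\alpha,w)$.
Every element has a name by Theorem~\ref{t:rep}, so once $A$ has been treated, $\Img_A$ defines the set of codes of elements of $A$.
When $B$ or $t$ depends on a further variable, we display the code of that variable before a semicolon.

For $\dN$ take $w=\alpha(0)$, and for $\Prop$ take $\True$.
For a proposition $P$ take $w=0\land\Ev_P(\True)$.
For $X\,t$ take $\rho_X(\alpha,w)\land\exists v.\ \Ev_t(v)\land o_X(w,v)$, which is correct because $\code$ is injective.
For $\dK$ take $w=(\mathsf{up}\,\alpha,\mathsf{down}\,\alpha)$, which is correct by the third part of K12.

For $\dR$, the formula says that $(z_{\alpha(n)}2^{-n})_n$ is a fast Cauchy sequence and that
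\[
w=\{j\mid\exists n.\ q_j<(z_{\alpha(n)}-1)2^{-n}\}.
\]
If $\alpha\Vdash x$, the sequence is fast Cauchy and this set is $\code\,x$.
Conversely, a fast Cauchy sequence of this form names its limit.

For $\some{x:A}B\,x$ take $\Nm_A(\alpha_0,\pi_1w)\land\Nm_B(\pi_1w;\alpha_1,\pi_2w)$.
For $A+B$ take the disjunction of $\alpha(0)=0\land\exists v.\ w=(\{v\},\emptyset)\land\Nm_A(\alpha^+,v)$ and the corresponding formula for $B$.
Both are correct by the induction hypothesis.

For $\M A$ take
\[
(\forall v.\ w\,v\to\Img_A(v))\land\exists v.\ w\,v\land\Nm_A(\alpha,v).
\]
This holds of the code of any $m$ named by $\alpha$.
Conversely, since the goal is a proposition, we may assume an $a$ with $w(\code\,a)$ and $\alpha\Vdash a$.
Then M20, applied to $a$ and $w\circ\code$, gives an $m$ with code $w$ and name $\alpha$.

For $\all{x:A}B\,x$, the formula says that $w$ is the graph of a function with domain $\Img_A$, that its value $v'$ at $v$ satisfies $\Img_B(v;v')$, and that
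\[
\forall\xi\,v\,v'.\ \Nm_A(\xi,v)\to w(v,v')\to\exists\beta.\ \alpha\cdot\xi=\beta\land\Nm_B(v;\beta,v').
\]
This holds of the code of any $f$ named by $\alpha$.
Conversely, Lemma~\ref{l:track} with $G\,x\,y:\equiv w(\code\,x,\code\,y)$ gives a function with code $w$ and name $\alpha$.

We turn to terms.
A variable has the given code and a proof has code $0$.
Pairs, projections, injections and case distinctions act on codes as in Figure~\ref{f:codes}.
An elimination of $\False$ has a contradictory context, so any formula will do.
For application and abstraction put
\begin{align*}
\Ev_{f\,a}(w)&:\equiv\exists g\,v.\ \Ev_f(g)\land\Ev_a(v)\land g(v,w),\\
\Ev_{\lambda x.\,t}(g)&:\equiv\forall v\,w.\ g(v,w)\leftrightarrow\Img_A(v)\land\Ev_t(v;w).
\end{align*}
For recursion with initial value $a$ and step $s$, let $L$ be the least relation such that $\Ev_a(w)$ implies $L(0,w)$, and $L(n,w)\land\Ev_s(n,w;w')$ implies $L(n+1,w')$.
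It is defined by quantifying over all such relations.
The graph of the coded recursion is one of them, and it is contained in each of them by induction on $n$.
Hence it equals $L$.

For a proposition $t$, the formula $\Ev_t(w)$ says that $w$ is equivalent to the translation of $t$.
The translation preserves connectives and restricts quantifiers to $\Img_A$.
It turns equality into equality of codes and $\inM$ into membership.
The order and the field operations have their usual definitions on Dedekind cuts, which are correct in every Archimedean ordered field.
The Kleenean constants and operations are determined on codes by K4 and K8--K10.
The monad operations are singleton, direct image and union by M11, M13 and M14.
\end{proof}

\section{Completeness by Realizability}\label{s:completeness}

Put $\mathrm{Real}_A(\alpha):\equiv\exists w.\ \Nm_A(\alpha,w)$.
This classical formula says that $\alpha$ is a program for $A$.
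Theorem~\ref{t:rep} and Lemma~\ref{l:code} immediately give the analogue of Troelstra's characterization, which involves no classical truths.

\begin{theorem}\label{t:char}
For every elementary type $A$, we can construct within $\T^+$ terms of the types
\[
A\to\M\some{\alpha:\dB}\mathrm{Real}_A(\alpha)
\qquad\text{and}\qquad
\big(\some{\alpha:\dB}\mathrm{Real}_A(\alpha)\big)\to A .
\]
The second returns an element named by $\alpha$.
\end{theorem}
\begin{proof}
Use $\name$ for the first, and $\pick$ with $S\,a:\equiv\alpha\Vdash a$ for the second.
\end{proof}

\begin{metatheorem}[Soundness and completeness]\label{mt:complete}
A specification $F$ is realizable if and only if $\T^+$ derives a term of type $\varphi\to F$ for some classical truth $\varphi$.
If $F$ has no type variables, $\varphi$ can be taken to be a true sentence of higher-order arithmetic, and TT7 is not needed.
\end{metatheorem}
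\begin{proof}
A classical truth has a computable point in the model.
So one direction follows from Metatheorem~\ref{mt:sound}.

Conversely, let $F=\all{X_1:D_1\to\Type}\cdots\ \all{X_k:D_k\to\Type}A$ be realizable.
Apply a computable name of $F$ to trivial names of the type variables.
This gives one computable sequence $\beta$ that names an element of $\sem A$ for every choice of the $X_i$.
Let $e$ be a machine computing $\beta$.

Let $H$ be the classical formula in the variables $S_i,\rho_i,o_i$ that says, for each $i$ and each $w:S_i$, the following:
there is an $\alpha$ with $\rho_i(\alpha,w)$, there is exactly one $v$ with $o_i(w,v)$, and this $v$ satisfies $\Img_{D_i}$.
Define
\[
\varphi:\equiv\forall\vec S\,\vec\rho\,\vec o.\ H\to\exists\alpha.\ \comp(e,\alpha)\land\mathrm{Real}_A(\alpha).
\]

We show that $\varphi$ is true.
Take small sets and relations satisfying $H$.
We construct families of assemblies $X_1,\dots,X_k$ in turn, together with bijections that identify $S_i,\rho_i,o_i$ with $S_{X_i},\rho_{X_i},o_{X_i}$.
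Suppose this has been done below $i$.
By Lemma~\ref{l:code} and soundness, $\Img_{D_i}$ defines the codes of the elements of $\sem{D_i}$.
For such an element $d$, let
\[
X_i\,d:=\{w\in S_i\mid o_i(w,\code\,d)\},
\]
with realization relation $\rho_i$.
By $H$, these are assemblies and they partition $S_i$.
The second projection is thus a bijection from $S_{X_i}$ to $S_i$.
It respects $o_i$ by construction, and $\rho_i$ by Metatheorem~\ref{mt:sound}.

For these families, $\beta$ names an element of $\sem A$.
Hence $\mathrm{Real}_A(\beta)$ holds by Lemma~\ref{l:code} and Metatheorem~\ref{mt:sound}.
Since classical formulas are invariant under bijections of the sorts, it holds for the given sets and relations.
So $\varphi$ is a classical truth.

Now work in $\T^+$, and assume $\varphi$ and type variables $X_1,\dots,X_k$.
The formula $H$ holds for $S_{X_i},\rho_{X_i},o_{X_i}$ by TT7 and Lemma~\ref{l:code}.
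Thus there classically is an $\alpha$ with $\comp(e,\alpha)$ and $\mathrm{Real}_A(\alpha)$.
Lemma~\ref{l:markov} constructs this $\alpha$, and Theorem~\ref{t:char} gives an element of $A$.
If $k=0$, there are no sorts and TT7 has not been used.
\end{proof}

Every sentence of higher-order arithmetic is a specification, and it is realizable exactly when it is true.
So the classical truths cannot be dropped in any effective theory.
The new axioms are also forced, in the following sense.

\begin{corollary}\label{c:necessary}
Let $\T'$ be an extension of $\T$ that is sound for the realizability interpretation.
Then $\T'$ derives every realizable specification from a classical truth if and only if it derives each of K12, TT6, TT7, M20 and M21 from a classical truth.
\end{corollary}
\begin{proof}
The five axioms are realizable specifications, which gives one direction.
For the other, substitute their derivations in the term given by Metatheorem~\ref{mt:complete}.
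A finite conjunction of classical truths is equivalent to a classical truth.
\end{proof}

For first-order statements, which are the main concern of \cite{KPT22}, the original axioms suffice.

\begin{metatheorem}\label{mt:first}
Let $A,B$ be data types and let $P,Q$ be closed $\Prop$-valued terms of $\T$.
The type
\[
F:\equiv\all{x:A}P\,x\to\M\some{y:B}Q\,x\,y
\]
is realizable if and only if $\T$ derives $\psi\to F$ for a closed proposition $\psi$ that is true in the model.
\end{metatheorem}
\begin{proof}
One direction is soundness.
If $F$ is realizable, then for some $e$ the proposition
\[
\exists\gamma.\ \comp(e,\gamma)\land\forall\alpha\,x.\ \alpha\Vdash x\to P\,x\to\exists\beta\,y.\ \gamma\cdot\alpha=\beta\land\beta\Vdash y\land Q\,x\,y
\]
is true.
Assume it within $\T$.
Lemma~\ref{l:markov} gives $\gamma$.
Given $x$ with $P\,x$, take a name $\alpha$ of $x$, construct $\gamma\cdot\alpha$, and use it to pick $y$ with $Q\,x\,y$.
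These steps are available in $\T$ by Theorem~\ref{t:rep}.
\end{proof}

\begin{remark}\label{r:universes}
Specifications exclude nested quantification over $\Type$, equality between types and types defined by recursion.
For an arbitrary closed realizable type $A$, Axiom TT7 at the level of $A$ and Lemma~\ref{l:markov} still derive $A$ from a true proposition, namely that some fixed machine computes a name of an element of $A$.
That statement is much weaker than Metatheorem~\ref{mt:complete}.
Its hypothesis refers to the model through the relation in TT7, and is not a classical truth.
\end{remark}

\section{Incompleteness of the Earlier Axioms}\label{s:incompleteness}

Consider the specification
\[
E:\equiv\all{P:\Prop}\all{f:P\to\dK}\M\some{k:\dK}\forall(p:P).\ k=f\,p .
\]
It asks us to start a test without knowing whether its precondition holds.
It is realizable.
Apply the name of $f$ to a trivial name and compute the entries of the result in order.
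Output zeros while waiting, and copy the first nonzero entry if one appears.
The output always names a Kleenean, and this Kleenean is $f\,p$ if $P$ holds.

Let $\T^-$ be $\T$ with K12, TT6, M20 and the following axioms of \cite{KPT26}:
\begin{enumerate}
\item an undefined Kleenean, countable disjunction, the retraction of $\dK$ onto the Sierpi\'nski type, countable selection, and the conversion of a Kleenean to a sequence;
\item Baire choice: for every $Y:\Type$ and $f:\dB\to\M Y$, a term of $\M\some{g:\dB\to Y}\forall\alpha.\ g\,\alpha\inM f\,\alpha$;
\item the continuity principle, which nondeterministically gives the length of a prefix that forces a sequence into a semi-decidable set.
\end{enumerate}
In the third item we allow, more generally, every realizable specification of the form $\all{\vec x}\M\some{n:\dN}Q\,\vec x\,n$, where $Q$ is a proposition that is preserved when $n$ increases.
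This covers moduli of pointwise continuity for partial as well as total functions.

\begin{metatheorem}\label{mt:incomplete}
There is no classical truth $\varphi$ such that $\T^-$ derives $\varphi\to E$.
In particular, Metatheorem~\ref{mt:complete} fails for the axioms of \cite{KPT22} and for their extension by the axioms above.
\end{metatheorem}

We use relational parametricity \cite{Rey83,BJP12} with relations of arity three, as in the proof that parallel-or is not sequential \cite{Sie92}.
The relations carry realizers so that they are preserved by Baire choice.

\begin{proof}
We first fix a convenient version of the model.
Each universe is interpreted by the usual inductive-recursive set of type codes \cite{Dyb00}.
These are well-founded trees built with $+,\Sigma,\Pi,\M$ from the base types, the two truth values and the smaller universes.
They decode to assemblies and have trivial names.
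The axioms and the classical truths remain valid.
Markov's principle returns the least witness, and dependent choice returns the set of all paths of the given trace.
The axioms $\mathsf{select}$, M16 and the additional axioms with conclusion $\M(\cdots)$ return the set of all correct answers.
Enlarging a set of answers preserves its names, so these interpretations are realized.

\medskip\noindent\emph{The relations.}
For related type codes $A_1,A_2,A_3$ and elements $a_i$ of $A_i$, we define an assembly $A^*(\vec a)$ with at most one element.
The triple $\vec a$ is \emph{related} if this assembly is inhabited, and its names are called \emph{witnesses}.
Write $\|Y\|$ for the assembly obtained from $Y$ by identifying all elements and keeping all names.

In $\dN,\dK,\dR$, the related triples are the constant ones, and the witnesses of $(a,a,a)$ are the names of $a$.
All triples of propositions and all triples of proofs are related, with trivial witnesses.
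In a sum, the three tags must agree and the contents must be related.
Further,
\begin{align*}
(\Sigma(x:A).\,B)^*(\vec a,\vec b)&:=A^*(\vec a)\times B^*(\vec b),\\
(\Pi(x:A).\,B)^*(\vec f)&:=\all{\vec a}A^*(\vec a)\to B^*(f_1a_1,f_2a_2,f_3a_3),\\
(\M A)^*(\vec m)&:=\big\|\some{\vec a}\textstyle\bigwedge_i(a_i\inM m_i)\times A^*(\vec a)\big\| .
\end{align*}
Three type codes are related, with trivial witnesses, if they are all truth values, or if they have the same outermost constructor and related components.
For $\Sigma$ and $\Pi$, this means that the domains are related and that the fibres over every related triple are related.
Both notions are defined together by recursion on the first type code.
They extend to environments by the clause for $\Sigma$.

\medskip\noindent\emph{Terms preserve the relations.}
We claim that for every term of $\T^-$, a witness for its three values can be computed from names of three environments and a witness for them.
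The proof is by induction on derivations.
Names of the values of subterms are always available by soundness.

Variables, pairs, abstraction and application follow from the displayed clauses, and so does the formation of types.
For case distinction and recursion, related arguments have the same tag or are the same number, so the same branch or iteration is used three times.
Nothing is required of propositions and proofs.
An elimination of $\False$ has no environments.
Equality reflection is harmless because an equation holds in each of the three environments, and the relations depend only on the values.
It remains to check the axioms.

Call a type \emph{diagonal} if, whenever its parameters agree in the three environments, its related triples are the constant ones, and witnesses and names can be computed from each other.
The types $\dN,\dK,\dR$ and the propositions are diagonal, and this property is inherited by $+,\Sigma,\Pi$.
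If $A$ is diagonal, a name of $m:\M A$ gives a witness of $(m,m,m)$.
This settles all axioms whose arguments are diagonal and whose result is diagonal or $\M$ of a diagonal type.
These include the axioms for $\dK$ and $\dR$, $\mathsf{select}$, and item~1.

In Markov's principle, related decision procedures have the same tags, and so give the same least witness.
The results of the picture map M10, the inverse in M15, and TT6 consist of predicates and proofs, so they are always related.
For the monad operations, M16 and M20, the arguments provide a related triple of outcomes of the result, with its witness.
For M18, a witness for $\vec m$ contains a witness for a triple of outcomes.
The three types are subsingletons, so these outcomes are the values returned.

For dependent choice, start with a related triple of initial values and iterate the witness of the traces.
This computes names and witnesses for a sequence of related triples, which we choose in the metatheory.
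Its three components are paths of the three traces, and they are related.

For Baire choice, a witness for $\vec f$ computes from each $\alpha$ names of some related triple $y_i\inM f_i\,\alpha$ and a witness for it.
The computation depends only on $\alpha$.
Choose for each $\alpha$ a triple with these names and this witness, and put $g_i\,\alpha:=y_i$.
The same computation provides names of the $g_i$ and a witness for $\vec g$.

For item~3, compute a correct answer $n_i$ in each environment and let $n:=\max(n_1,n_2,n_3)$.
Then $n$ is correct in all three, and $(n,n,n)$ is related.
The remaining axioms are propositions.
This proves the claim.

\medskip\noindent\emph{The contradiction.}
Suppose that $t:\varphi\to E$ with $\varphi$ true.
Take $\vec P=(\True,\True,\False)$.
Let $f_1$ be constantly true, $f_2$ constantly false, and $f_3$ the empty function.
There is no triple of proofs of $\vec P$, so $\vec f$ is related.
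By the claim, the three results of $t$ have related outcomes.
Thus one Kleenean $k$ is a correct answer in all three environments.
The first forces $k$ to be true and the second forces it to be false, which is impossible.
\end{proof}

Since M21 and TT7 are the only axioms of $\T^+$ missing from $\T^-$, and $E$ has no type variables, it follows that M21 is not derivable in $\T^-$ from classical truths.

\section{Examples}\label{s:examples}

\subsection{Functionals of all finite types}

Let $A$ be generated from $\dN,\dK,\dR$ by $+$, $\times$ and $\to$.

\begin{corollary}\label{c:definable}
For every computable point $a$ of $\sem A$ there are a true sentence $\varphi$ of higher-order arithmetic and a closed term $t:\varphi\to A$ of $\T^+$ whose value is $a$.
\end{corollary}
\begin{proof}
Let machine $e$ compute a name $\beta$ of $a$.
The term constructed from $e$ in the proof of Metatheorem~\ref{mt:complete} returns an element named by $\beta$.
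By induction on $A$, a sequence names at most one element of $\sem A$.
\end{proof}

Thus maximization and integration over $[0,1]$ are definable as terms of type $(\dR\to\dR)\to\dR$, since both are computable \cite{Wei00}.
No modulus of continuity has to be supplied with the argument.
The same holds for computable functionals of every higher order.

\subsection{Further axioms}

Countable disjunction, countable selection, Baire choice and the continuity principle of \cite{KPT26} are realizable specifications.
By Metatheorem~\ref{mt:complete}, each is derivable in $\T^+$ from a classical truth, and so is $E$.
More generally, if a proposed axiom is a specification and is justified by exhibiting a realizer, then the only thing it can add to $\T^+$ is the classical correctness statement of that realizer.

\section{Conclusion and Future Work}

We extended the soundness theorem of \cite{KPT22} to soundness and completeness for dependent specifications of all orders, relative to classical higher-order logic.
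Every complete extension derives the five axioms we use.
The earlier axioms are complete at first order, but not in general.

The results concern computability.
We make no claim about the efficiency of the terms constructed, and the proofs have not been checked in a proof assistant.
Extracting code from M21 would require access to the names of functions in the target library.

Several questions remain.
We have not decided whether K12, TT6, TT7 and M20 are independent of the other axioms.
Beyond specifications we have only the weak form of completeness in Remark~\ref{r:universes}.
Finally, the counterexample $E$ has a partial argument, and we do not know whether the axioms of \cite{KPT26} suffice for Corollary~\ref{c:definable}.

\end{document}
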